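\documentclass[11pt]{amsart}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\bP{\mathbb{P}}
\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\fS{\mathfrak{S}}
\def\bk{\mathbf{k}}
\def\BB{\mathbf{B}}
\def\ep{\epsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\Inc}{Inc}

\begin{document}
\title[Incidence conditions: positivity, reality, characteristic]{Linear series with prescribed incidence conditions: positivity, reality and arbitrary characteristic}
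\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the non-degenerate maps of degree $d$ from a general pointed curve of genus $g$ to $\bP^r$ that send the marked points to general linear spaces of prescribed dimensions. For all values of the parameters, we give a positive combinatorial rule for this number. We show that the number is the same in every characteristic, that each map has multiplicity one, and that all the maps can be real or $p$-adic. This extends results of Farkas--Lian and of Lian.
\end{abstract}

\section{Introduction}\label{intro}

When $g=(r+1)(g-d+r)$, a general curve of genus $g$ has finitely many linear series of type $g^r_d$. Castelnuovo's formula \cite{castelnuovo} for their number has three pleasant features. It enumerates a concrete set, the standard Young tableaux of a rectangular shape. It holds in every characteristic. Finally, on a suitable real curve all the linear series are real, see \cite{os_real,mtv}. We show that these features are shared by all counts of non-degenerate maps from a general pointed curve to $\bP^r$ subject to general linear incidence conditions.

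Fix integers $g\ge0$ and $r,d,n\ge1$, and a tuple $\bk=(k_1,\ldots,k_n)$ with $0\le k_i\le r$ and
\begin{equation}\label{eq:dim}
\sum_{i=1}^n(r-k_i)=(r+1)(d+1)-1-rg.
\end{equation}
Given an $n$-pointed curve $(C,x_1,\ldots,x_n)$ of genus $g$ and linear spaces $X_i\subseteq\bP^r$ of dimension $k_i$, consider the scheme
$$Z(C,x,X):=\bigl\{f\colon C\to\bP^r \text{ non-degenerate of degree } d:\ f(x_i)\in X_i \text{ for all } i\bigr\}.$$
Condition \eqref{eq:dim} says that its expected dimension is zero. For general data over $\bC$ with all $X_i$ points, Farkas and Lian \cite[Theorem 1.2]{fl} found its cardinality to be
$$\int_{\Gr(r+1,d+1)}\sigma_{1^r}^g\cdot\sum_{\alpha_0+\cdots+\alpha_r=(r+1)(d-r)-rg}\sigma_{\alpha_0}\cdots\sigma_{\alpha_r},$$
provided that $d\ge rg+r$, or $n=r+2$, or $r=1$. Lian \cite{lian} then treated point conditions in all degrees, and arbitrary $\bk$ when $r=2$. In both cases the answer counts tableaux, and he predicted that formulas of this positive kind should exist in general. For arbitrary $r$ and $\bk$ he expressed the count as an integral on the space of complete collineations. All these results are over $\bC$.

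\vskip 4pt

Our rule involves permutations, written in one-line notation. We denote by $\ell(w)$ the number of inversions of $w$, by $t_{ab}$ the transposition of $a$ and $b$, and put $s_j:=t_{j,j+1}$. Thus $wt_{ab}$ is $w$ with the entries in positions $a$ and $b$ exchanged. For $v\in S_{m-1}$, let $v^{[j]}\in S_m$ be obtained by inserting the entry $m$ in position $j$.

\begin{defn}\label{def:path}
For $w\in S_m$ and $v\in S_{m-1}$, write $w\xrightarrow{j}v$ if $w(j)>w(j+1)$ and
$$v^{[j]}=ws_j\,t_{a_1b_1}\cdots t_{a_qb_q}$$
for some $q\ge0$, where $a_l\le j<b_l$, the $b_l$ are distinct, and each successive factor $t_{a_lb_l}$ raises the length by one. Put $D_i:=k_1+\cdots+k_i+i-1$. A \emph{Pieri path} of type $\bk$ is a labelled sequence
$$w_n\xrightarrow{j_n}w_{n-1}\xrightarrow{j_{n-1}}\cdots\xrightarrow{j_2}w_1,\qquad w_i\in S_{i+r+1},\quad \ell(w_i)=D_i,\quad 1\le j_i<i.$$
The transpositions are not part of the data. We write $P_\bk(w)$ for the number of such paths with $w_n=w$.
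\end{defn}

For a partition $\mu=(\mu_1\ge\cdots\ge\mu_{r+1}\ge0)$ of $g$, let $f^\mu$ be the number of standard Young tableaux of shape $\mu$, and set
$$\pi_a:=n-d+g+a-1-\mu_a\qquad(a=1,\ldots,r+1).$$
Call $\mu$ \emph{admissible} if $1\le\pi_1$ and $\pi_{r+1}\le n$. In this case, let $w_\mu\in S_{n+r+1}$ have the entries $1,\ldots,r+1$ in positions $\pi_1<\cdots<\pi_{r+1}$, and its other entries in increasing order. By \eqref{eq:dim}, we have $\ell(w_\mu)=D_n$.

\begin{thm}\label{thm:count}
Over an algebraically closed field of any characteristic, let $(C,x_1,\ldots,x_n)$ and $X_1,\ldots,X_n$ be general. Then $Z(C,x,X)$ is finite and reduced, and its cardinality is
$$L_{g,r,d}(\bk):=\sum_{\mu\ \mathrm{admissible}}f^\mu\cdot P_\bk(w_\mu).$$
For an arbitrary smooth pointed curve and arbitrary linear spaces of dimensions $k_i$, the isolated points of $Z(C,x,X)$ have total length at most $L_{g,r,d}(\bk)$.
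\end{thm}

So the maps are equinumerous with the pairs consisting of a standard tableau and a Pieri path. Examples are worked out in \S\ref{examples}. One consequence is that the formulas for general incidence conditions in \cite{fl,lian} hold in every characteristic, without inseparable multiplicities.

Following Pop \cite{pop}, a field $K$ is \emph{large} if on every smooth connected $K$-variety with a rational point the rational points are Zariski dense. Examples are algebraically closed fields, $\mathbb R$, $\mathbb Q_p$, $\mathbb F_q((t))$, and the field of all totally real algebraic numbers.

\begin{thm}\label{thm:real}
Let $K$ be a large field. There exist a smooth pointed curve $(C,x_1,\ldots,x_n)$ of genus $g$ and linear spaces $X_i$ of dimension $k_i$, all defined over $K$, such that $Z(C,x,X)$ consists of exactly $L_{g,r,d}(\bk)$ reduced points, all of them $K$-rational. Such data are Zariski dense in their parameter space.
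\end{thm}

The two theorems are proved together, by matching an upper bound with a construction. In \S\ref{degeneration} both are reduced to genus zero: the upper bound through Lian's integral, and the construction through rational nodal curves. In \S\ref{genus0} we encode a map from $\bP^1$ by a matrix built from its values at the marked points. A degeneracy locus on a bundle of permutohedral varieties then gives the upper bound. For the construction, we send the marked points to infinity one at a time. At each step a matrix Schubert variety breaks into a \emph{reduced} union of smaller ones, indexed by the arrows of Definition \ref{def:path}. Every Pieri path therefore yields one rational solution by Hensel's lemma. Finite fields and the topology of the real curves are discussed in \S\ref{variants}.

\vskip 4pt

\noindent{\bf Relation to other work.} The counts with point conditions are the geometric Tevelev degrees of \cite{tevelev,cps}. Lian and Solotko \cite{ls} interpret them as numbers of words. Tevelev \cite{tevelev} proved a reality statement for $r=1$ and $d=g+1$. Reducedness of $Z(C,x,X)$ is a form of interpolation for $f^*T_{\bP^r}$, as studied by Larson \cite{larson}. Cela and Lian \cite{cl} recently counted rational curves on blow-ups of $\bP^r$ in arbitrary characteristic, allowing for multiplicities.

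The idea of deducing reality and transversality from multiplicity-free degenerations is due to Sottile \cite{sottile_char} and Vakil \cite{vakil}. Degeneration of a cycle to a Borel-invariant one goes back to Hirschowitz, see \cite{fmss}. Lemma \ref{lem:pieri} is a form of a substitution rule of Bergeron--Sottile \cite{bs} and Lenart--Robinson--Sottile \cite{lrs}. The recursion in Lemma \ref{lem:ds}, and the limit $x_n\to\infty$ that realizes it, are modelled on the decomposition of the permutohedral variety in \cite{hhmp,lian_hhmp,nst}.

\section{Reduction to genus zero}\label{degeneration}

We put $N:=r+1$. If $d<r$, there are no non-degenerate maps and no admissible partitions, so we assume $d\ge r$.

A \emph{simple point} of a scheme over a field $K$ is a $K$-rational point that is isolated and reduced. If $K$ is large, then a $K$-scheme of finite type with a $K((\ep))$-point has a $K$-point \cite[Proposition 1.1]{pop}. The parameters of an enumerative problem, together with a given number of distinct simple solutions, form such a scheme. Hence \emph{to construct such data over $K$, it suffices to construct them over $K((\ep))$}. We also need the following.

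\begin{lem}\label{lem:dense}
Let $B$ be a smooth irreducible variety over a large field $K$, and let $Z_\alpha\to B$ be finitely many morphisms of finite type. Suppose that, over some point of $B(K)$, each $Z_\alpha$ has $L_\alpha$ distinct $K$-points at which it is \'etale over $B$. Then the same holds over a Zariski dense subset of $B(K)$.
\end{lem}

\begin{proof}
The scheme parametrizing a point of $B$ together with such collections of points is \'etale over $B$, hence smooth, and it has a $K$-point. The $K$-points are dense in the component containing that point, and this component dominates $B$.
\end{proof}

Let $\cM$ be the scheme over $\bZ$ parametrizing tricanonically embedded, geometrically irreducible, stable $n$-pointed curves of genus $g$, together with linear spaces $X_i\subseteq\bP^r$ of dimension $k_i$. For $g=0$, we use configurations of distinct points on $\bP^1$ instead. The scheme $\cM$ is smooth over $\bZ$, with geometrically irreducible fibres. The schemes $Z(C,x,X)$ form a family $\cZ\to\cM$.

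A map $C\to\bP^r$ of degree $d$ is given by a line bundle $\mathcal L$ of degree $d$ and $N$ sections of $\mathcal L(ax_1)$, up to scaling, that vanish along $ax_1$. For $a\gg0$, the tuples of sections of $\mathcal L(ax_1)$ form a projective bundle over the relative Picard scheme. Its relative dimension over $\cM$ is
$$g+N(d+a-g+1)-1=Na+\sum_i(r-k_i).$$
Thus $\cZ$ is locally cut out in a smooth $\cM$-scheme by as many equations as the relative dimension. It follows that $\cZ\to\cM$ \emph{is flat at the isolated points of its fibres, and \'etale at the simple ones}.

\vskip 4pt

Let $W$ be the space of polynomials in $z$ of degree at most $d$. For $\delta=(0\le\delta_0<\cdots<\delta_r\le d)$, let $\Omega_\delta\subseteq\Gr(N,W)$ be the Schubert cell of subspaces whose non-zero elements have the degrees $\delta_j$. Let $\Omega^\delta$ be the opposite cell, where the $\delta_j$ are the orders of vanishing at $0$. By the \emph{codimension} of $\delta$ we mean that of $\Omega_\delta$. Write $\delta\prec\delta'$ if $\delta'_j=\delta_j+1$ for all indices $j$ but one, and $\delta'_j=\delta_j$ for the remaining index. For $\delta$ of codimension $rg$, let $\beta_\delta$ be the number of chains $\delta\prec\cdots\prec(d-r,\ldots,d)$. By the Pieri rule,
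$$\sigma_{1^r}^g=\sum_\delta\beta_\delta[\overline\Omega_\delta].$$
Descend such a chain, recording at each step which entry stays fixed. This shows that $\beta_\delta=f^\mu$ if
\begin{equation}\label{eq:mu}
\delta_{N-a}=d-g+1-a+\mu_a=n-\pi_a\qquad(a=1,\ldots,N)
\end{equation}
for a partition $\mu$ of $g$, and that $\beta_\delta=0$ otherwise. The admissible partitions correspond to the $\delta$ with $\beta_\delta\ne0$ and $\delta_r<n$.

We regard $\phi=(\phi_0,\ldots,\phi_r)\in W^N$ as a vector-valued polynomial, and write $\langle\phi\rangle\subseteq W$ for the span of its components. Over $\bC$, choose general linear forms $\lambda_1,\ldots,\lambda_n$ on $W$ and general subspaces $U_i\subseteq\bC^N$ of dimension $k_i+1$. For $\delta$ of codimension $rg$, set
$$\Gamma_\delta:=\#\bigl\{[\phi]\in\bP(W^N):\ \langle\phi\rangle\in\Omega_\delta \text{ and } 0\ne\lambda_i(\phi)\in U_i \text{ for all } i\bigr\}.$$

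\begin{prop}\label{prop:upper}
The numbers $\Gamma_\delta$ are finite. Over any algebraically closed field, the isolated points of each fibre of $\cZ\to\cM$ have total length at most $\sum_\delta\beta_\delta\Gamma_\delta$, and the general fibre is finite.
\end{prop}

\begin{proof}
First we work over $\bC$. The space $\Coll$ of complete collineations is the wonderful compactification of the locus of $[\phi]\in\bP(W^N)$ with linearly independent components. The span extends to a morphism $\mathrm{sp}\colon\Coll\to\Gr(N,W)$. Let $\Inc_i\subseteq\Coll$ be the closure of the locus $\lambda_i(\phi)\in U_i$. Lian's theorem \cite[Theorem 1.7]{lian} states that for general data $Z(C,x,X)$ is finite and reduced, of cardinality
\begin{equation}\label{eq:lian}
\int_{\Coll}\mathrm{sp}^*(\sigma_{1^r}^g)\cdot\prod_{i=1}^n[\Inc_i].
\end{equation}
Conditions with $k_i=r$ are vacuous and contribute the factor $1$.

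The variety $\Inc_i$ is irreducible, is stable under a Borel subgroup of $GL_N\times GL(W)$, and meets the open orbit. It therefore meets every orbit properly \cite[Theorem 1.4]{brion}. By Kleiman's theorem \cite{kleiman}, applied on each orbit, the intersection of $\mathrm{sp}^{-1}(\overline\Omega_\delta)$ with the $\Inc_i$ is finite and transverse. Moreover it lies in the open orbit, over $\Omega_\delta$, and in the locus where all $\lambda_i(\phi)\ne0$. Hence \eqref{eq:lian} equals $\sum_\delta\beta_\delta\Gamma_\delta$.

Now take any geometric point of $\cM$. Over the strict henselization of $\cM$ at this point, the isolated points of the fibre extend to an open subscheme of $\cZ$ that is finite and flat. Its degree is at most the length of the generic fibre of $\cZ\to\cM$. That fibre has characteristic zero, so its length is \eqref{eq:lian}.

Finally, the Brill--Noether theorem holds in every characteristic \cite{os_bn}. So the non-degenerate maps from a general curve form a family of dimension at most $\rho(g,r,d)+N^2-1=\sum_i(r-k_i)$. The dimension statement of Kleiman's theorem, which is also characteristic-free, shows that finitely many of them satisfy general incidence conditions.
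\end{proof}

For the opposite inequality, let $K$ be a large field. Take distinct $x_1,\ldots,x_n\in K$ and subspaces $U_i\subseteq K^N$ of dimension $k_i+1$. Define the scheme
$$\cI_0(\delta):=\bigl\{[\phi]\in\bP(W^N):\ \langle\phi\rangle\in\Omega_\delta \text{ and } 0\ne\phi(x_i)\in U_i \text{ for all } i\bigr\}.$$

\begin{prop}\label{prop:nodes}
Suppose that $\cI_0(\delta)$ has at least $c_0(\delta)$ simple points for each $\delta$ of codimension $rg$. Then, over a Zariski dense subset of $\cM(K)$, the fibre of $\cZ$ has at least $\sum_\delta\beta_\delta c_0(\delta)$ simple points.
\end{prop}

\begin{proof}
Given further distinct points $p_1,q_1,\ldots,p_h,q_h\in K$, let $\cI_h(\delta)$ be defined as $\cI_0(\delta)$, with the extra conditions that $\phi(p_l)$ and $\phi(q_l)$ be non-zero and proportional for $l\le h$. When $\delta$ has codimension $r(g-h)$, this scheme is locally defined by $\dim\bP(W^N)$ equations. Put $c_{h+1}(\delta'):=\sum_{\delta\prec\delta'}c_h(\delta)$. We show by induction on $h\le g$ that the points can be chosen so that each $\cI_h(\delta)$, with $\delta$ of codimension $r(g-h)$, has at least $c_h(\delta)$ simple points.

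Fix $\tau\in K^*$ that is not a root of unity of order at most $d+1$. Let $\cN_{\delta'}\subseteq\Omega_{\delta'}$ be the scheme of linear series that have no base point at $1$ or $\tau$ and send these two points to the same point. It is locally defined by $r$ equations. We claim that \emph{$\cN_{\delta'}\cap\Omega^\delta$ has a simple point if $\delta\prec\delta'$}.

Let $j_0$ be the index with $\delta'_{j_0}=\delta_{j_0}$. For non-zero scalars $\theta_j$, consider
$$V=\bigl\langle z^{\delta_{j_0}},\ z^{\delta_j}(1+\theta_jz)\ \ (j\ne j_0)\bigr\rangle\in\Omega_{\delta'}\cap\Omega^\delta.$$
The monomial $z^{\delta_{j_0}}$ occurs in none of the binomials, and a non-zero combination of the binomials is never a monomial. Hence $z^{\delta_j+1}\notin V$ for $j\ne j_0$, so the map $(\theta_j)\mapsto V$ is unramified. Since $\Omega_{\delta'}\cap\Omega^\delta$ is smooth of dimension $r$, the map is \'etale. The equations of $\cN_{\delta'}$ read
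$$1+\theta_j=\tau^{e_j}(1+\theta_j\tau),\qquad\text{where } e_j:=\delta_j-\delta_{j_0}\notin\{0,-1\}.$$
They are linear, with the unique solution $\theta_j=(\tau^{e_j}-1)/(1-\tau^{e_j+1})\ne0$. This proves the claim.

Consider the chart of $\Gr(N,W)$ of subspaces with a basis $z^{\delta_j}+\sum_{e\notin\delta}a_{je}z^e$. Let $a^+$ denote the coordinates with $e>\delta_j$, and $a^-$ those with $e<\delta_j$. Then $\Omega_\delta=\{a^+=0\}$ and $\Omega^\delta=\{a^-=0\}$. Write $(\ep\cdot a)_{je}:=\ep^{|e-\delta_j|}a_{je}$. Take as unknowns a point $[\phi]$ satisfying the incidence conditions and the first $h$ node conditions, and a point $V\in\cN_{\delta'}$. Impose
\begin{equation}\label{eq:glue}
a^+(\langle\phi\rangle)=\ep\cdot a^+(V),\qquad a^-(V)=\ep\cdot a^-(\langle\phi\rangle).
\end{equation}
In total there are as many equations as unknowns. At $\ep=0$ the system defines $\cI_h(\delta)\times(\cN_{\delta'}\cap\Omega^\delta)$. For $\ep\ne0$, equations \eqref{eq:glue} say that $V=\langle\phi(z/\ep)\rangle$. The system then defines an open part of $\cI_{h+1}(\delta')$, with $p_{h+1}=1/\ep$ and $q_{h+1}=\tau/\ep$. By Hensel's lemma, each simple point of $\cI_h(\delta)$ with $\delta\prec\delta'$ lifts to a simple point of $\cI_{h+1}(\delta')$ over $K((\ep))$. The lifts are distinct, because their reductions are. This works for all $\delta'$ at once and completes the induction.

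For $h=g$ we obtain $\sum_\delta\beta_\delta c_0(\delta)$ simple points $[\phi]$ in the open cell. None has a base point. Indeed, $\phi$ has degree $d$, and a factorization $\phi=(z-z_0)\phi'$ would give a curve of solutions by moving $z_0$. So these are simple points of $Z(C_0,x,X)$, where $C_0$ is $\bP^1$ with $p_l$ glued to $q_l$ for all $l$, and $X_i=\bP(U_i)$. The map $\cZ\to\cM$ is \'etale at these points, and Lemma \ref{lem:dense} applies.
\end{proof}

\section{Counting linear series on $\bP^1$}\label{genus0}

It remains to show that $\Gamma_\delta$ is at most a number of Pieri paths, and to produce that many simple points of $\cI_0(\delta)$. Both steps use matrix Schubert varieties.

\subsection{Matrices and Schubert polynomials}

Let $\Mat_n$ be the space of $n\times N$ matrices $A$, with rows $A_1,\ldots,A_n$. The lower triangular group $\BB_n\subseteq GL_n$ acts on the left, and the upper triangular group $\BB\subseteq GL_N$ acts on the right. We recall some standard facts from \cite{fulton} and \cite[Chapter 15]{ms}. The orbits $\cO_w$ are indexed by
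$$\cS_n:=\bigl\{w\in S_{n+N}:\ w(n+1)<\cdots<w(n+N),\ \ w^{-1}(N+1)<\cdots<w^{-1}(n+N)\bigr\}.$$
Here $\cO_w$ contains the matrix with ones in the positions $(b,w(b))$ that lie in the $n\times N$ rectangle, and zeros elsewhere. The orbit $\cO_w$ is smooth of codimension $\ell(w)$. The class of its closure, equivariant for the torus scaling the rows, is the Schubert polynomial $\fS_w(\xi_1,\ldots,\xi_n)$. This polynomial lies in the group $\cP_n$ of polynomials in $\xi_1,\ldots,\xi_n$ of degree at most $N$ in each variable.

If $j<n$ and $w(j)>w(j+1)$, then $ws_j\in\cS_n$, and there is an isomorphism
\begin{equation}\label{eq:bruhat}
\mathbb A^1\times\cO_w\xrightarrow{\ \sim\ }\cO_{ws_j},\qquad(c,A)\mapsto(A_1,\ldots,A_{j-1},A_{j+1},A_j+cA_{j+1},A_{j+2},\ldots,A_n).
\end{equation}
For the inverse, $c$ is the unique scalar such that, in the first $w(j+1)$ columns, row $j+1$ minus $c$ times row $j$ lies in the span of the first $j-1$ rows.

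Let $\partial_j$ be the divided difference in $\xi_j,\xi_{j+1}$. Then $\partial_j\fS_w=\fS_{ws_j}$ if $w(j)>w(j+1)$, and $\partial_j\fS_w=0$ otherwise. For $F\in\cP_n$ and $j<n$, put
$$T_jF:=(\partial_jF)(\xi_1,\ldots,\xi_{j-1},H,\xi_j,\ldots,\xi_{n-1})\in\cP_{n-1}[H].$$
Since $\partial_jF$ is symmetric in $\xi_j,\xi_{j+1}$, we could equally well insert $H$ after $\xi_j$.

\begin{lem}\label{lem:pieri}
Let $w\in S_{n+N}$ satisfy $\fS_w\in\cP_n$, and let $j<n$. Then
$$T_j\fS_w=\sum_{v:\ w\xrightarrow{j}v}H^{\ell(w)-\ell(v)-1}\,\fS_v,$$
and each $\fS_v$ in the sum lies in $\cP_{n-1}$.
\end{lem}

\begin{proof}
We may assume $w(j)>w(j+1)$. Put $m:=n+N$ and $F:=\fS_{ws_j}$. The monomials of $\cP_{n-1}$ divide $\xi_1^{m-2}\xi_2^{m-3}\cdots\xi_{m-2}$. So $T_j\fS_w$ is a $\bZ[H]$-linear combination of the $\fS_v$ with $v\in S_{m-1}$.

Define $\Delta_lG:=G+(H-\xi_l)\partial_lG=\partial_l\bigl((H-\xi_{l+1})G\bigr)$. Then
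$$G_m:=\Delta_{m-1}\cdots\Delta_jF=\partial_{m-1}\cdots\partial_j\Bigl(F\cdot\prod_{l=j+1}^m(H-\xi_l)\Bigr).$$
The polynomial $F$ has degree at most $m-l$ in $\xi_l$ for every $l$. By induction on $l$, the polynomial $\Delta_{l-1}\cdots\Delta_jF$ has degree at most $m-l'$ in $\xi_{l'}$ for all $l'\ge l$. In particular $G_m$ does not involve $\xi_m$. Directly from the definition,
$$(\Delta_lG)(\ldots,\xi_l,H,\ldots)=G(\ldots,H,\xi_l,\ldots),$$
where positions $l$ and $l+1$ are displayed. Setting $\xi_m=H$ and applying this repeatedly gives $G_m=T_j\fS_w$.

The coefficient of $\fS_u$ in a polynomial $G$ is $(\partial_uG)(0)$, and $v^{[j]}=vs_{m-1}\cdots s_j$ with lengths adding. Hence the coefficient of $\fS_v$ in $T_j\fS_w$ is the coefficient of $\fS_{v^{[j]}}$ in $F\cdot\prod_{l>j}(H-\xi_l)$. The latter can be computed modulo the symmetric polynomials in $\xi_1,\ldots,\xi_m$ without constant term, where
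$$\prod_{l=j+1}^m(H-\xi_l)\equiv\sum_{q=0}^{m-j}H^{m-j-q}\,h_q(\xi_1,\ldots,\xi_j).$$
Sottile's Pieri rule \cite[Theorem 1]{sottile_pieri} states that $\fS_u\cdot h_q(\xi_1,\ldots,\xi_j)$ is the sum of the distinct $\fS_{u'}$ such that $u'=ut_{a_1b_1}\cdots t_{a_qb_q}$, with transpositions as in Definition \ref{def:path}. This gives the formula. The last assertion follows because Schubert polynomials have non-negative coefficients.
\end{proof}

Postnikov's divided symmetrization \cite{postnikov} of $F\in\cP_n$ is the polynomial
$$\langle F\rangle_n:=\sum_{\sigma\in S_n}\frac{F(H_{\sigma(1)},\ldots,H_{\sigma(n)})}{(H_{\sigma(1)}-H_{\sigma(2)})\cdots(H_{\sigma(n-1)}-H_{\sigma(n)})}.$$

\begin{lem}\label{lem:ds}
If $\fS_w\in\cP_n$ and $\ell(w)=D_n$, then the coefficient of $H_1^{k_1}\cdots H_n^{k_n}$ in $\langle\fS_w\rangle_n$ is $P_\bk(w)$.
\end{lem}

\begin{proof}
For $n=1$ we have $\fS_w=\xi_1^{k_1}$, and both numbers are $1$. For $n>1$, put $H:=H_n$, and group the terms by the order $\eta_1,\ldots,\eta_{n-1}$ in which $H_1,\ldots,H_{n-1}$ appear. Inserting $H$ in position $j$ multiplies $1/\prod_b(\eta_b-\eta_{b+1})$ by
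$$\frac1{\eta_{j-1}-H}+\frac1{H-\eta_j},$$
where the first summand is omitted for $j=1$ and the second for $j=n$. Collecting the terms with denominator $\eta_j-H$ gives $\langle F\rangle_n=\sum_{j=1}^{n-1}\langle T_jF\rangle_{n-1}$. Now take the coefficient of $H^{k_n}$, and use Lemma \ref{lem:pieri} and induction.
\end{proof}

\subsection{The upper bound}

Let $\delta$ have codimension $rg$ and satisfy $\delta_r<n$. Let $w_\delta\in\cS_n$ have the entry $a$ in position $n-\delta_{N-a}$ for $a=1,\ldots,N$, and its other entries increasing. It has length $D_n$, and it equals $w_\mu$ under \eqref{eq:mu}. Consider the smooth locus $\Sigma_\delta\subseteq\Mat_n$ of matrices such that the rank of the first $b$ rows jumps exactly at the values $b=n-\delta_j$. The orbit $\cO_{w_\delta}$ is open and dense in $\Sigma_\delta$.

\begin{prop}\label{prop:gamma}
We have $\Gamma_\delta=0$ if $\delta_r\ge n$, and $\Gamma_\delta\le P_\bk(w_\delta)$ otherwise.
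\end{prop}

\begin{proof}
Let $[\phi]$ be counted by $\Gamma_\delta$. If $\delta_r\ge n$, some non-zero polynomial $\psi$ of degree at most $\delta_r$ is killed by all the $\lambda_i$. Let $v\in\bC^N$ be the coefficient of $z^{\delta_r}$ in $\phi$. Then $[\phi+c\psi v]$ is a solution for general $c$, contradicting the finiteness of $\Gamma_\delta$.

Let $\delta_r<n$. The map $(\lambda_1,\ldots,\lambda_n)$ embeds the polynomials of degree at most $\delta_r$ in $\bC^n$. It carries their filtration by degree to part of a general flag $F_\bullet$. Put $R_b:=F_{n-b}^\perp$. The tuple $\phi$ is determined by the non-zero vectors $v_i:=\lambda_i(\phi)\in U_i$. Since $\langle\phi\rangle\in\Omega_\delta$, the rank of the map
$$R_b\to\bC^N,\qquad(c_1,\ldots,c_n)\mapsto\textstyle\sum_i c_iv_i,$$
jumps exactly at the values $b=n-\delta_j$.

We compactify the space of tuples $(v_i)$. Write $U_i$ as the image of a general linear map $y_i\colon E_i\to\bC^N$, where $E_i:=\bC^{k_i+1}$. Let $T:=(\bC^*)^n$. The closure $\Pi$ of the $T$-orbit of the general flag $R_\bullet$ is the permutohedral variety. Form the bundle
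$$\widetilde\Pi:=\Bigl(\prod_i(E_i\setminus0)\Bigr)\times^T\Pi\longrightarrow\prod_i\bP(E_i).$$
It is smooth and projective of dimension $D_n$, and contains $\prod_i(E_i\setminus0)/\bC^*$ as an open subset. It carries a flag of subbundles
$$\cR_1\subset\cdots\subset\cR_n=\bigoplus_i\cO_{\bP(E_i)}(-1)\subseteq\bigoplus_iE_i\otimes\cO.$$

The maps $y=(y_i)$ give sections that generate $\Hom(\cR_n,\bC^N)$. So for general $y$, the locus where $y$ has type $\overline\cO_{w_\delta}$ with respect to $\cR_\bullet$ is finite. By \cite{fulton}, its degree is $\int_{\widetilde\Pi}\fS_{w_\delta}(\xi_1,\ldots,\xi_n)$, where $\xi_b=-c_1(\cR_b/\cR_{b-1})$. The solutions $[\phi]$ give distinct points of this locus.

Let $H_i$ be the hyperplane class of $\bP(E_i)$. The $T$-fixed points of $\Pi$ are the coordinate flags, indexed by $\sigma\in S_n$. At such a point $\xi_b$ restricts to $H_{\sigma(b)}$, and the tangent weights are the $H_{\sigma(b)}-H_{\sigma(b+1)}$. By localization, the push-forward of $\fS_{w_\delta}$ to $\prod_i\bP(E_i)$ is $\langle\fS_{w_\delta}\rangle_n$. Lemma \ref{lem:ds} finishes the proof.
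\end{proof}

\subsection{Construction of the solutions}

Let $K$ be a large field. We first describe a way of degenerating a closed cone $Y$ in a space of matrices to a $\BB$-invariant one. List the root subgroups of $\BB$ by decreasing height, followed by the $N$ coordinate tori, as $\gamma_1,\ldots,\gamma_t$. Each of these one-parameter groups normalizes the group generated by its predecessors. Put $Y^{(0)}:=Y$, and let $Y^{(l)}$ be the flat limit of $Y^{(l-1)}\cdot\gamma_l(1/\ep)$ as $\ep\to0$. Then $Y^{(l)}$ is invariant under $\gamma_1,\ldots,\gamma_l$, so the scheme $Y^{(t)}$ is $\BB$-invariant.

Assume $n\ge2$, and let $U\subseteq K^N$ be spanned by the first $k_n+1$ basis vectors. For $j<n$, define
$$\iota_j\colon\Mat_{n-1}\times(U\setminus0)\to\Mat_n,\qquad(A,u)\mapsto(A_1,\ldots,A_{j-1},A_j+u,A_j,A_{j+1},\ldots,A_{n-1}).$$
The next lemma is the geometric counterpart of Lemma \ref{lem:pieri}.

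\begin{lem}\label{lem:join}
Let $w\in\cS_n$ have length $D_n$, let $j<n$ satisfy $w(j)>w(j+1)$, and put $J:=\iota_j^{-1}(\cO_w)$. There is a reduced closed cone $Y=Y_{w,j}\subseteq\Mat_{n-1}$, empty or of pure codimension $D_{n-1}$, with the following properties.
\begin{enumerate}
\item[(i)] The projection to $\Mat_{n-1}$ maps an open subset of $J$ isomorphically onto a dense open subcone $Y^\circ\subseteq Y$.
\item[(ii)] If $w\xrightarrow{j}v$ and $\ell(v)=D_{n-1}$, then $v\in\cS_{n-1}$, and the reduced orbit $\cO_v$ is an open subscheme of $Y^{(t)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa(A,u):=(A_1,\ldots,A_j,u,A_{j+1},\ldots,A_{n-1})$. For every non-zero $u\in U$, the space $U$ and the tangent space to the orbit $u\BB$ together span $K^N$. Hence the map
$$\Mat_{n-1}\times(U\setminus0)\times\BB\to\Mat_n,\qquad(A,u,\gamma)\mapsto\kappa(A,u)\gamma,$$
is smooth. So the preimage under $\kappa$ of a $\BB$-invariant subvariety is reduced, and it is empty or has the same pure codimension.

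Let $J'\subseteq\Mat_{n-1}\times\bP(U)$ be the quotient of $\kappa^{-1}(\overline\cO_{ws_j})$ by the scaling of $u$. It is $\BB_{n-1}$-invariant and proper over $\Mat_{n-1}$. Its equivariant class is $\fS_{ws_j}(\xi_1,\ldots,\xi_j,H,\xi_{j+1},\ldots,\xi_{n-1})=T_j\fS_w$, where $H$ is the hyperplane class of $\bP(U)$.

Let $c$ be the function on $\cO_{ws_j}$ given by \eqref{eq:bruhat}. Then $(A,u)\in J$ if and only if $\kappa(A,u)\in\cO_{ws_j}$ and $c(\kappa(A,u))=-1$, and this holds scheme-theoretically. Scaling $u$ scales $c$ by the same factor. Hence $J$ is isomorphic to the open subset of $J'$ where $\kappa(A,u)\in\cO_{ws_j}$ and $c\ne0$. This subset is dense, because its complement comes from a $\BB$-invariant proper closed subset of $\overline\cO_{ws_j}$.

Write the push-forward of $[J']$ to $\Mat_{n-1}$ as $\sum_\alpha d_\alpha[Y_\alpha]$, with distinct irreducible $Y_\alpha$ and $d_\alpha\ge1$. Put $Y:=\bigcup_\alpha Y_\alpha$. The push-forward has codimension $\ell(w)-1-k_n=D_{n-1}$, and its class is the coefficient of $H^{k_n}$ in $T_j\fS_w$. By Lemma \ref{lem:pieri}, this class is $\sum\fS_v$, summed over the $v$ in (ii).

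The degenerations above commute with $\BB_{n-1}$ and preserve equivariant classes. They take our cycle to an effective cycle invariant under $\BB_{n-1}\times\BB$, that is, to $\sum_{v\in\cS_{n-1}}n_v[\overline\cO_v]$. Schubert polynomials are linearly independent. So the $v$ in (ii) lie in $\cS_{n-1}$ and have $n_v=1$, and all other $n_v$ vanish.

Each cone $Y_\alpha$ has a non-zero limit cycle, so all $d_\alpha=1$. This gives (i). Moreover, $Y^{(t)}$ has multiplicity one along each $\cO_v$ in (ii). Its other components, including the embedded ones, are orbit closures of the same or smaller dimension, so they do not meet $\cO_v$. This gives (ii).
\end{proof}

Let $\cA_n$ be the variety of pairs $(x,y)$, where $x_1,\ldots,x_n\in\mathbb A^1$ are distinct and $y_i\colon K^{k_i+1}\to K^N$ are linear maps. For $u=(u_i)\in\bigoplus_iK^{k_i+1}$, let $A(u)\in\Mat_n$ have the rows
\begin{equation}\label{eq:moments}
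A_b(u):=\sum_{i=1}^nx_i^{b-1}\,y_i(u_i)\qquad(b=1,\ldots,n).
\end{equation}
For a locally closed cone $Y\subseteq\Mat_n$, define the scheme
$$Y(x,y):=\bigl\{[u]\in\bP^{D_n}:\ \text{all } u_i\ne0 \text{ and } A(u)\in Y\bigr\}.$$
A simple point $[u]$ of $Y(x,y)$ is called \emph{transverse} if $Y$ is smooth of codimension $D_n$ at $A(u)$. The universal family over $\cA_n$ is \'etale at transverse points, so Lemma \ref{lem:dense} applies to them.

If all $u_i\ne0$, the linear map $y\mapsto A(u)$ is surjective, since the Vandermonde matrix is invertible. A dimension count then shows that
\begin{equation}\label{eq:avoid}
Y(x,y)=\emptyset\ \text{ for general }(x,y),\quad\text{if } Y \text{ has codimension greater than } D_n.
\end{equation}

\begin{prop}\label{prop:construct}
There is a Zariski dense set of points $(x,y)\in\cA_n(K)$ such that $\cO_w(x,y)$ has at least $P_\bk(w)$ transverse points for every $w\in\cS_n$ of length $D_n$.
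\end{prop}

\begin{proof}
By Lemma \ref{lem:dense}, it suffices to find one such point. We use induction on $n$. For $n=1$, the orbit $\cO_w$ consists of the rows whose first non-zero entry is in column $k_1+1$. We take for $y_1$ the inclusion of the first $k_1+1$ coordinates.

Let $n\ge2$ and $\bk':=(k_1,\ldots,k_{n-1})$. For $w$ and $j$ as in Lemma \ref{lem:join}, put $P_{w,j}:=\sum_vP_{\bk'}(v)$, summed over the $v$ in part (ii). Then $P_\bk(w)=\sum_jP_{w,j}$. All pairs $(w,j)$ are treated simultaneously in what follows.

\vskip 3pt

\emph{Step 1: undoing the degenerations.} By the induction hypothesis and Lemma \ref{lem:join}(ii), there is a point $(x,y)\in\cA_{n-1}(K)$ such that each $Y_{w,j}^{(t)}(x,y)$ has at least $P_{w,j}$ transverse points.

Suppose that this holds for the schemes $Y^{(l)}_{w,j}$. At the image of a transverse point, the flat family over $K[[\ep]]$ defining $Y^{(l)}_{w,j}$ is smooth. By Hensel's lemma, the transverse points lift to distinct transverse points for the generic fibre $Y^{(l-1)}_{w,j}\cdot\gamma_l(1/\ep)$. Translating $y$ by $\gamma_l(1/\ep)^{-1}$ gives the statement for the schemes $Y^{(l-1)}_{w,j}$ over $K((\ep))$, and hence over $K$.

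Descending to $l=0$, we find $(x,y)$ such that each $Y_{w,j}(x,y)$ has at least $P_{w,j}$ transverse points. By Lemma \ref{lem:dense} and \eqref{eq:avoid}, we may assume that they all map to $Y_{w,j}^\circ$. By Lemma \ref{lem:join}(i), they give $P_{w,j}$ simple points $[u':u]\in\bP^{D_n}$ of the scheme defined by
\begin{equation}\label{eq:limit}
\iota_j\bigl(A(u'),u\bigr)\in\cO_w.
\end{equation}
Here $u\in U$ and all components of $u'=(u_1,\ldots,u_{n-1})$ are non-zero.

\vskip 3pt

\emph{Step 2: adding the last point.} Put $x_n:=1/\ep$, let $y_n$ be the inclusion of $U$, and substitute $u_n=\ep^{j-1}u$. Let $A_1,\ldots,A_n$ be the sums \eqref{eq:moments} restricted to $i<n$. The matrix of the $n$-pointed problem has the rows $A_b+\ep^{j-b}u$. For each $b>j$, replace its row $b$ by its row $b-1$ minus $\ep$ times its row $b$. This operation lies in $\BB_n(K((\ep)))$, so it preserves $\cO_w$. The result is
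$$\bigl(A_1+\ep^{j-1}u,\ \ldots,\ A_j+u,\ A_j-\ep A_{j+1},\ \ldots,\ A_{n-1}-\ep A_n\bigr).$$
This is polynomial in $\ep$, and at $\ep=0$ it equals $\iota_j(A(u'),u)$.

The orbit $\cO_w$ is smooth of codimension $D_n$. So by Hensel's lemma, the simple points of \eqref{eq:limit} lift to $P_{w,j}$ distinct transverse points of $\cO_w(x,y)$ over $K((\ep))$. Points arising from different $j$ are distinct, because $j-1$ is the valuation of $u_n$ minus that of $u'$. We have thus found $P_\bk(w)$ transverse points for every $w$ over $K((\ep))$, and hence over $K$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:count} and \ref{thm:real}}

Write $L:=L_{g,r,d}(\bk)$. By \eqref{eq:mu}, we have $L=\sum_{\delta:\,\delta_r<n}\beta_\delta P_\bk(w_\delta)$. Propositions \ref{prop:upper} and \ref{prop:gamma} show that the isolated points of every fibre of $\cZ\to\cM$ have total length at most $L$. This is the last assertion of Theorem \ref{thm:count}.

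Let $K$ be large. Choose $(x,y)$ as in Proposition \ref{prop:construct} with all $y_i$ injective, and let $U_i$ be the image of $y_i$. Put $Q(z):=\prod_i(z-x_i)$. Every vector-valued polynomial of degree less than $n$ can be written uniquely as
$$\phi(z)=Q(z)\sum_{i=1}^n\frac{v_i}{z-x_i},\qquad\text{and then}\qquad\phi(x_i)=Q'(x_i)\,v_i.$$
So the incidence conditions say that $v_i=y_i(u_i)$ with $u_i\ne0$.

Expanding at infinity gives $\phi/Q=\sum_{b\ge1}A_b(u)z^{-b}$. Hence the matrix of the coefficients of $z^{n-1},\ldots,z,1$ in $\phi$ differs from $A(u)$ by a fixed element of $\BB_n$. For $\delta_r<n$, this identifies the scheme $\cI_0(\delta)$ with $\Sigma_\delta(x,y)$, which contains $\cO_{w_\delta}(x,y)$ as an open subscheme. Therefore $\cI_0(\delta)$ has at least $P_\bk(w_\delta)$ simple points.

By Proposition \ref{prop:nodes}, the fibre of $\cZ$ has at least $L$ simple points over a Zariski dense subset of $\cM(K)$. By Proposition \ref{prop:upper}, there is a dense open subset $\cM^\circ\subseteq\cM_K$ over which the curve is smooth and the fibre is finite. Over $\cM^\circ$, the upper bound leaves no room for further points. This proves Theorem \ref{thm:real}.

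An algebraically closed field is large, and having $L$ distinct points at which $\cZ\to\cM$ is \'etale is an open condition on $\cM$. So over such a field the general fibre consists of exactly $L$ reduced points. This proves Theorem \ref{thm:count}. \qed

\section{Examples of Pieri paths}\label{examples}

We omit trailing fixed points from permutations, and write $e$ for the identity. By Lemma \ref{lem:pieri}, the arrows out of $w$ can be read off either from Definition \ref{def:path} or from the polynomials $T_j\fS_w$.

Take $(g,r,d)=(1,2,3)$ and $\bk=(0,0,0,0,1)$, that is, plane cubics meeting four points and a line. The only partition is $\mu=(1)$, with $w_\mu=41523$. There are three Pieri paths:
\begin{gather*}
41523\xrightarrow{3}4123\xrightarrow{1}312\xrightarrow{1}21\xrightarrow{1}e,\\
41523\xrightarrow{1}2413\xrightarrow{2}312\xrightarrow{1}21\xrightarrow{1}e,\qquad
41523\xrightarrow{1}2413\xrightarrow{2}231\xrightarrow{2}21\xrightarrow{1}e.
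\end{gather*}
For instance, $41523\xrightarrow{1}2413$ because $82413567=14523678\cdot t_{14}t_{12}t_{13}t_{16}t_{17}t_{18}$.

Next take $(g,r,d)=(2,2,4)$ and $\bk=(0,0,0,0,1,1)$. Now $w_{(2)}=415623$ and $w_{(1,1)}=451263$. The possible first arrows are
$$415623\xrightarrow{4}41523,\qquad415623\xrightarrow{1}24513,\qquad451263\xrightarrow{2}4312,\qquad451263\xrightarrow{2}42153.$$
They extend to $3$, $2$, $1$ and $2$ paths respectively. Hence there are $8$ maps, one fewer than the virtual count $3^2$. Both answers agree with \cite[Theorem 1.2]{lian}.

\section{Variants}\label{variants}

\subsection{Finite fields}

Finite fields are not large, but Theorem \ref{thm:real} has the following consequence for them.

\begin{cor}
Fix $g,r,d,\bk$ and a prime $p$. For every sufficiently large power $q$ of $p$, there are a smooth pointed curve and linear spaces over $\mathbb F_q$ for which $Z(C,x,X)$ consists of $L_{g,r,d}(\bk)$ reduced $\mathbb F_q$-points.
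\end{cor}

\begin{proof}
Consider the $\mathbb F_p$-scheme parametrizing a point of $\cM^\circ$ together with $L_{g,r,d}(\bk)$ distinct reduced solutions. It is smooth, and by the proof of Theorem \ref{thm:real} it has a point over $\mathbb F_p((t))$. Since $\mathbb F_p$ is algebraically closed in $\mathbb F_p((t))$, the component containing this point is geometrically irreducible. By the Lang--Weil estimates, it has $\mathbb F_q$-points for all large $q$.
\end{proof}

\subsection{The topology of the real curve}

\begin{cor}
For $K=\mathbb R$, the curve in Theorem \ref{thm:real} can be chosen so that $C(\mathbb R)$ has any prescribed number of components between $1$ and $g+1$.
\end{cor}

\begin{proof}
In the proof of Proposition \ref{prop:nodes}, take $\tau=2$, and use the implicit function theorem in place of Hensel's lemma. Choosing $\ep>0$ small at each stage makes the intervals $[p_l,q_l]$ pairwise disjoint. Then $C_0(\mathbb R)$ is a circle with $g$ loops attached, one at each node. The nodes can be smoothed independently, and of the two real smoothings of a node exactly one detaches its loop. The simple real solutions persist over a Euclidean neighbourhood of $(C_0,x,X)$ in $\cM(\mathbb R)$, and $\cM^\circ(\mathbb R)$ is dense in this neighbourhood.
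\end{proof}

\subsection{Remaining questions}

Our rule is positive for all $r$ and $\bk$, but its terms are paths of permutations. We do not identify them with a subset of the semistandard tableaux, which is the precise form suggested in \cite{lian}. Also, for linear spaces in special position, such as the secancy conditions of \cite[\S5.1]{fl}, Theorem \ref{thm:count} gives only an upper bound on the number of isolated solutions.

\begin{thebibliography}{99}

\bibitem{bs} N. Bergeron and F. Sottile, \emph{Schubert polynomials, the Bruhat order, and the geometry of flag manifolds}, Duke Math. J. \textbf{95} (1998).

\bibitem{brion} M. Brion, \emph{The behaviour at infinity of the Bruhat decomposition}, Comment. Math. Helv. \textbf{73} (1998).

\bibitem{castelnuovo} G. Castelnuovo, \emph{Numero delle involuzioni razionali giacenti sopra una curva di dato genere}, Rend. R. Accad. Lincei \textbf{5} (1889).

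\bibitem{cl} A. Cela and C. Lian, \emph{Interpolation for rational curves with secants}, arXiv:2607.01432.

\bibitem{cps} A. Cela, R. Pandharipande and J. Schmitt, \emph{Tevelev degrees and Hurwitz moduli spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{173} (2022).

\bibitem{fl} G. Farkas and C. Lian, \emph{Linear series on general curves with prescribed incidence conditions}, J. Inst. Math. Jussieu \textbf{22} (2023), arXiv:2105.09340.

\bibitem{fulton} W. Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. \textbf{65} (1992).

\bibitem{fmss} W. Fulton, R. MacPherson, F. Sottile and B. Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. \textbf{4} (1995).

\bibitem{hhmp} M. Harada, T. Horiguchi, M. Masuda and S. Park, \emph{The volume polynomial of regular semisimple Hessenberg varieties and the Gelfand--Zetlin polytope}, Proc. Steklov Inst. Math. \textbf{305} (2019).

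\bibitem{kleiman} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974).

\bibitem{larson} E. Larson, \emph{Interpolation for restricted tangent bundles of general curves}, Algebra Number Theory \textbf{10} (2016).

\bibitem{lrs} C. Lenart, S. Robinson and F. Sottile, \emph{Grothendieck polynomials via permutation patterns and chains in the Bruhat order}, Amer. J. Math. \textbf{128} (2006).

\bibitem{lian} C. Lian, \emph{Degenerations of complete collineations and geometric Tevelev degrees of $\bP^r$}, J. Reine Angew. Math. \textbf{817} (2024), arXiv:2308.00046.

\bibitem{lian_hhmp} C. Lian, \emph{The HHMP decomposition of the permutohedron and degenerations of torus orbits in flag varieties}, Int. Math. Res. Not. (2024).

\bibitem{ls} C. Lian and S. Solotko, \emph{Curves in projective space and RSK}, arXiv:2508.19503.

\bibitem{ms} E. Miller and B. Sturmfels, \emph{Combinatorial commutative algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

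\bibitem{mtv} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. \textbf{22} (2009).

\bibitem{nst} P. Nadeau, H. Spink and V. Tewari, \emph{The geometry of quasisymmetric coinvariants}, arXiv:2410.12643.

\bibitem{os_real} B. Osserman, \emph{Linear series over real and $p$-adic fields}, Proc. Amer. Math. Soc. \textbf{134} (2006).

\bibitem{os_bn} B. Osserman, \emph{A simple characteristic-free proof of the Brill--Noether theorem}, Bull. Braz. Math. Soc. \textbf{45} (2014).

\bibitem{pop} F. Pop, \emph{Embedding problems over large fields}, Ann. of Math. \textbf{144} (1996).

\bibitem{postnikov} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009).

\bibitem{sottile_pieri} F. Sottile, \emph{Pieri's formula for flag manifolds and Schubert polynomials}, Ann. Inst. Fourier \textbf{46} (1996).

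\bibitem{sottile_char} F. Sottile, \emph{Elementary transversality in the Schubert calculus in any characteristic}, Michigan Math. J. \textbf{51} (2003).

\bibitem{tevelev} J. Tevelev, \emph{Scattering amplitudes of stable curves}, arXiv:2007.03831.

\bibitem{vakil} R. Vakil, \emph{Schubert induction}, Ann. of Math. \textbf{164} (2006).

\end{thebibliography}

\end{document}
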